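# A short proof of the Gaussian conjugate Rogers–Shephard inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milman, Nakamura and Tsuji proved that $\gamma(K)\gamma(L)\le\gamma(K\cap L)\gamma(K+L)$ for convex sets with Gaussian barycenters at the origin, and determined the cases of equality. We prove both statements by applying the first- and second-derivative tests to one function of finitely many variables. Apart from calculus and elementary convexity, the only input is Prékopa's theorem. The Gaussian correlation inequality is not used; it follows, together with its equality cases.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. Call a set $K$ *centered* if $\int_K z\,d\gamma(z)=0$. The main theorem of [10] is the following.

**Theorem 1** (Milman–Nakamura–Tsuji). *Let $K,L\subset\mathbb R^n$ be centered convex sets with non-empty interior. Then*
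$$\gamma(K)\,\gamma(L)\le\gamma(K\cap L)\,\gamma(K+L).\tag{1}$$
*Equality holds if and only if, up to null sets,*
$$K=K_0\times E^\perp,\qquad L=E\times L_0\tag{2}$$
*for some linear subspace $E$ and convex sets $K_0\subset E$, $L_0\subset E^\perp$.*

**Previous results.** Inequality (1) strengthens the Gaussian correlation inequality $\gamma(K)\gamma(L)\le\gamma(K\cap L)$. Royen [14] proved the latter for symmetric sets (see also [7]), and E. Milman [8] gave a second proof. Nakamura and Tsuji [11] extended it to centered sets and found its equality cases. For symmetric sets, Tehranchi [16] conjectured (1) and proved it up to a factor exponential in $n$. Assouline, Chor and Sadovsky [2] proved special cases.

The only earlier proof of Theorem 1 that I know is the one in [10]. It first establishes a Gaussian forward-reverse Brascamp–Lieb theorem. This requires extremizers in a regularized class, iterated self-convolution, a local central limit theorem, a reduction from centered to even functions, and two approximation steps. A determinant inequality then identifies the constant. The equality case requires a second central limit argument and the equality theorem of [11]. The later developments [1, 9] rest on the same Brascamp–Lieb theorem.

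**What is new.** The contribution of this paper is a complete proof of Theorem 1, in Sections 2–4, that needs none of this machinery. We replace $\gamma(K)$ by
$$\min_{\xi\in\mathbb R^n}\int_K e^{\xi\cdot z}\,d\gamma(z),$$
which is at most $\gamma(K)$ and equals it when $K$ is centered. For the logarithm of this quantity, a single covariance matrix determines both the Hessian under translations and the derivative under linear maps. We minimize the deficit in (1) over translations and linear maps. At a minimum, one matrix identity, (7) below, gives both the inequality and its equality cases.

Section 5 is not needed for Theorem 1. It shows that the same proof gives the versions in [10] for $aK+bL$ and for log-concave functions. We do not reprove the general Brascamp–Lieb theorem of [10] or its Milman–Pajor variants.

**Borrowed ideas.** The formulation with four functions, one of them on $\mathbb R^{2n}$, comes from [10]. So does the idea of testing a quadratic form on the two axes and the diagonal; the non-negativity of (7) is an infinitesimal counterpart of their determinant inequality. Applying a minimum principle to a deficit with separate space variables is Borell's method for the Ehrhard inequality [4]; see also [3, 15]. The minimization over $\xi$ is the classical Cramér transform. Lemma 5 is a rigidity statement of a known kind (compare [5, 6]), which we prove by the classical sign-change argument.

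**Tools.** Prékopa's theorem [12] states that if $\psi(x,z)$ is log-concave, then so is $x\mapsto\int\psi(x,z)\,dz$. We also use the following textbook facts; see [13] for those on convexity.

- The boundary of a convex set is null.
- A convex function is continuous and has a subgradient at each interior point of its domain.
- Pointwise convergence of finite convex functions to a finite limit is locally uniform.
- For symmetric matrices, $0<X\le Y$ implies $Y^{-1}\le X^{-1}$.
- If $X,Y\ge0$, then $\operatorname{tr}XY\ge0$, with equality only if $XY=0$.

## 2. The tilted integral

Call a function with values in $(-\infty,\infty]$ *admissible* if it is convex and finite near the origin. For admissible $F$ on $\mathbb R^n$, put
$$\Lambda_F(\xi)=\log\int e^{\xi\cdot z-F(z)}\,d\gamma(z),\qquad \Phi(F)=-\min_{\xi}\Lambda_F(\xi).$$

Since $F$ has an affine minorant, $\Lambda_F$ is finite and smooth. Its gradient and Hessian at $\xi$ are the mean and covariance of the probability measure proportional to $e^{\xi\cdot z-F(z)}d\gamma(z)$. In particular the Hessian is positive definite. Since $F$ is bounded near $0$, we have $\Lambda_F(\xi)\to\infty$ as $|\xi|\to\infty$.

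Thus $\Lambda_F$ has a unique minimizer, and the corresponding probability measure $\mu_F$ has mean zero. Let $P_F>0$ be its covariance matrix. Taking $\xi=0$ gives
$$\Phi(F)\ge-\log\int e^{-F}d\gamma,\quad\text{with equality if and only if }\int z\,e^{-F(z)}d\gamma(z)=0.\tag{3}$$
When equality holds, $\mu_F$ is proportional to $e^{-F}\gamma$.

**Lemma 2.** *Let $F$ be admissible.*

(a) *If $F_j$ are admissible, $F_j\to F$ almost everywhere, and $F_j(z)\ge-C(1+|z|)$ with $C$ fixed, then $\Phi(F_j)\to\Phi(F)$.*

(b) *If $F$ is $\ell$-Lipschitz, then $F(0)\le\Phi(F)\le F(0)+\ell\sqrt n$.*

(c) *The function $x\mapsto\Phi(F(x+\cdot))$ is smooth near $0$, with Hessian $P_F^{-1}-I$ at $0$.*

(d) *For every symmetric matrix $M$,*
$$\frac{d}{ds}\Big|_{s=0}\Phi(F\circ e^{sM})=\operatorname{tr}M(I-P_F).$$

*Proof.* (a) By dominated convergence, $\Lambda_{F_j}\to\Lambda_F$ pointwise, hence locally uniformly. Consider the unit ball centered at the minimizer of $\Lambda_F$. For large $j$, the convex function $\Lambda_{F_j}$ is larger on the boundary of this ball than at its center, so it attains its minimum inside. Hence the minima converge.

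(b) If $\xi$ is a subgradient of $F$ at $0$, then $\Lambda_F(\xi)\le-F(0)$. For every $\xi$, Jensen's inequality gives $\Lambda_F(\xi)\ge-\int F\,d\gamma\ge-F(0)-\ell\sqrt n$.

(c) Translating the variable of integration gives
$$\Lambda_{F(x+\cdot)}(\xi)=\Lambda_F(\xi+x)-(\xi+x)\cdot x+|x|^2/2.$$
So $\Phi(F(x+\cdot))=\Lambda_F^*(x)-|x|^2/2$, where $\Lambda_F^*$ is the Legendre transform. Near $0$, the map $\nabla\Lambda_F^*$ is the smooth inverse of $\nabla\Lambda_F$. Hence $\nabla^2\Lambda_F^*(0)=P_F^{-1}$.

(d) A linear change of variables gives
$$\Phi(F\circ e^{sM})=s\operatorname{tr}M-\min_\eta\,\log\int e^{\eta\cdot z-F(z)-|e^{-sM}z|^2/2}\,\frac{dz}{(2\pi)^{n/2}}.$$
By the implicit function theorem, the minimizer $\eta$ is smooth in $s$. As it is a critical point, we may hold it fixed when differentiating. The derivative at $s=0$ is therefore $\operatorname{tr}M-\int Mz\cdot z\,d\mu_F$. ∎

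## 3. A minimum principle

Let $U,V,W$ be admissible on $\mathbb R^n$, and let $H$ be admissible on $\mathbb R^n\times\mathbb R^n$. For $x,y\in\mathbb R^n$ and an arbitrary $n\times n$ matrix $T$, define their *deficit* by
$$\begin{aligned}\Delta(x,y,T)={}&\Phi\big(U(x+Tz)\big)+\Phi\big(V(y+Tz)\big)\\&-\Phi\big(H(x+Tz,\,y+Tz)\big)-\Phi\big(W(x+y+Tz)\big),\end{aligned}$$
where each $\Phi$ acts on a function of $z$. The deficit is defined for $(x,y)$ near the origin, and everywhere if the four functions are finite. By Lemma 2(b),
$$\Delta(x,y,0)=U(x)+V(y)-H(x,y)-W(x+y).\tag{4}$$

The next lemma is the heart of the proof.

**Lemma 3.** *Suppose that $(x,y)\mapsto\Delta(x,y,I)$ has a local minimum at $(0,0)$. Then the positive definite matrix $M=P_W^{-1}$ satisfies*
$$\frac{d}{ds}\Big|_{s=0}\Delta(0,0,e^{sM})\ge0.$$
*If this derivative is zero, then $P_W=I$ and $(I-P_U)(I-P_V)=0$.*

*Proof.* Name the four terms of the deficit:
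$$\Delta(x,y,I)=u(x)+v(y)-h(x,y)-w(x+y).$$
By Prékopa's theorem,
$$h(x,y)=\sup_\xi\Big(-\log\int e^{\xi\cdot z-H(x+z,\,y+z)}\,d\gamma(z)\Big)$$
is a supremum of convex functions, so it is convex. Likewise $w$ is convex.

Put $\bar H(z)=H(z,z)$ and
$$A=P_U^{-1},\qquad B=P_V^{-1},\qquad N=P_{\bar H}^{-1}.$$
By Lemma 2(c), the functions $u(x)$, $v(x)$, $h(x,x)$, $w(x)$ are smooth near $0$. Their Hessians at $0$ are $A-I$, $B-I$, $N-I$, $M-I$, respectively.

Choose $p$ with $h(x,0)\ge h(0,0)+p\cdot x$. The hypothesis, restricted to $y=0$, shows that $u(x)-w(x)-p\cdot x$ has a local minimum at $0$. Thus $A\ge M$, and in the same way $B\ge M$. Together with the convexity of $w$, this gives
$$A\ge M,\qquad B\ge M,\qquad M\ge I.\tag{5}$$
On the diagonal $x=y$, the second-derivative test gives $(A-I)+(B-I)\ge(N-I)+4(M-I)$. Equivalently,
$$S:=A+B-M\ \ge\ N+3(M-I).\tag{6}$$
By (5) and (6), we have $S\ge A$, $S\ge B$ and $S\ge N$.

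By Lemma 2(d), the derivative in question is
$$\begin{aligned}\operatorname{tr}M(M^{-1}+N^{-1}-A^{-1}-B^{-1})={}&\operatorname{tr}\,(A-M)(A^{-1}-S^{-1})\\&+\operatorname{tr}\,(B-M)(B^{-1}-S^{-1})\\&+\operatorname{tr}\,M(N^{-1}-S^{-1}).\end{aligned}\tag{7}$$
To check this identity, expand the right side and use $(A-M)+(B-M)+M=S$. Each term on the right is the trace of a product of two positive semidefinite matrices, so each is non-negative.

Suppose that all three vanish. The third gives $N=S$, so $M=I$ by (5) and (6). Then $S-A=B-I$, and the first gives
$$0=(A-I)(A^{-1}-S^{-1})=(I-A^{-1})(B-I)S^{-1}.$$
Multiplying on the right by $SB^{-1}$ yields $(I-A^{-1})(I-B^{-1})=0$. ∎

**Proposition 4.** *Suppose that $U,V,H,W$ are convex and Lipschitz, and that $\Delta(x,y,0)\ge c(|x|+|y|)$ for some $c>0$ and all $x,y$. Then $\Delta\ge0$ everywhere.*

*Proof.* Fix $\varepsilon>0$. Let $\Delta_\varepsilon=\Delta+\varepsilon|T|^2$, where $|T|^2=\operatorname{tr}TT^{\mathsf T}$. This function is continuous by Lemma 2(a). By Lemma 2(b), there is a constant $C$ such that
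$$\Delta_\varepsilon(x,y,T)\ge c(|x|+|y|)-C|T|+\varepsilon|T|^2.$$
So $\Delta_\varepsilon$ attains its minimum at some point $(x_0,y_0,T_0)$.

The four functions
$$U(x_0+T_0x),\quad V(y_0+T_0y),\quad H(x_0+T_0x,\,y_0+T_0y),\quad W(x_0+y_0+T_0z)$$
are admissible, whether or not $T_0$ is invertible. Their deficit at $(x,y,T)$ is $\Delta(x_0+T_0x,\,y_0+T_0y,\,T_0T)$. For $T=I$ this is minimal at $x=y=0$, so Lemma 3 applies to them. With the matrix $M>0$ that it provides, the first-derivative test gives
$$0=\frac{d}{ds}\Big|_{s=0}\Delta_\varepsilon(x_0,y_0,T_0e^{sM})\ \ge\ 2\varepsilon\operatorname{tr}(T_0MT_0^{\mathsf T}).$$
Hence $T_0=0$, and $\min\Delta_\varepsilon=\Delta(x_0,y_0,0)\ge0$. Now let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

### The inequality

The origin is an interior point of $K$. Otherwise $K$ would lie in a half-space $\{\theta\cdot z\ge0\}$, and $\int_K\theta\cdot z\,d\gamma$ would be positive. The same holds for $L$.

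Let $\iota_K$ be $0$ on $K$ and $+\infty$ elsewhere. Let $\Delta$ be the deficit of
$$U=\iota_K,\qquad V=\iota_L,\qquad H=\iota_{K\times L},\qquad W=\iota_{K+L}.$$
Write $d_K$ for the distance to $K$. Let $\Delta_j$ be the deficit of the non-negative convex Lipschitz functions
$$\begin{aligned}U_j(x)&=2j\,d_K(x)+|x|/j,& H_j(x,y)&=j\,d_K(x)+j\,d_L(y),\\ V_j(y)&=2j\,d_L(y)+|y|/j,& W_j(z)&=j\,d_{K+L}(z).\end{aligned}$$
Since $d_{K+L}(x+y)\le d_K(x)+d_L(y)$, formula (4) gives $\Delta_j(x,y,0)\ge(|x|+|y|)/j$. By Proposition 4, $\Delta_j\ge0$.

Let $j\to\infty$. The boundaries of $K$, $L$ and $K+L$ are null, so Lemma 2(a) gives
$$\Delta(x,y,T)\ge0\qquad\text{for }x\in\operatorname{int}K,\ y\in\operatorname{int}L,\ T\text{ invertible}.\tag{8}$$
Since $K$ and $L$ are centered and $H(z,z)=\iota_{K\cap L}(z)$, it follows from (8) and (3) that
$$0\le\Delta(0,0,I)\le\log\frac{\gamma(K\cap L)\,\gamma(K+L)}{\gamma(K)\,\gamma(L)}.\tag{9}$$
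This proves (1).

### The equality cases

Write $P_K$ for $P_{\iota_K}$. As $K$ is centered, this is the covariance of $\gamma$ conditioned on $K$.

**Lemma 5.** *Let $K$ be a centered convex set with non-empty interior. If $P_K\theta=\theta$ for a unit vector $\theta$, then $\overline K+\mathbb R\theta=\overline K$.*

*Proof.* Let $\gamma_1$ and $\gamma'$ be the standard Gaussian measures on $\mathbb R$ and $\theta^\perp$. Put
$$K_t=\{z\in\theta^\perp:t\theta+z\in K\},\qquad\varphi(t)=\gamma'(K_t)/\gamma(K).$$
Then $\varphi\,d\gamma_1$ is a probability measure with mean $0$ and variance $1$. Hence $\int q\,(\varphi-1)\,d\gamma_1=0$ for every polynomial $q$ of degree at most $2$.

By Prékopa's theorem, $\{\varphi>1\}$ is an interval, possibly empty or unbounded. So we can choose such a polynomial $q\not\equiv0$ with $q\ge0$ on this interval and $q\le0$ off it. Then $q\,(\varphi-1)$ is non-negative and has integral zero. Therefore $\varphi=1$ almost everywhere.

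Choose $r$ with $\gamma'(|z|>r)<\gamma(K)$. For almost every $t$ we have $\gamma'(K_t)=\gamma(K)$, so $K_t$ contains a point $z_t$ with $|z_t|\le r$. Given $p\in\overline K$ and $\lambda\ne0$, let $t\to\pm\infty$ through such values, with the sign of $\lambda$. The convex combinations
$$\Big(1-\frac\lambda t\Big)p+\frac\lambda t\,(t\theta+z_t)\tag{10}$$
lie in $\overline K$ and tend to $p+\lambda\theta$. ∎

Suppose that equality holds in (1). By (9), $\Delta(0,0,I)=0$. By (8), the point $(0,0,I)$ is then a local minimum of $\Delta$ in all its variables. So Lemma 3 applies and the derivative there is zero. Hence
$$(I-P_K)(I-P_L)=0.$$
Let $E$ be the range of the symmetric matrix $I-P_K$. Then $P_K=I$ on $E^\perp$. Transposing the last identity shows that $P_L=I$ on $E$. By Lemma 5,
$$\overline K+E^\perp=\overline K,\qquad\overline L+E=\overline L.$$
This is (2), with $K_0=\overline K\cap E$ and $L_0=\overline L\cap E^\perp$.

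Conversely, (2) implies $\gamma(K\cap L)=\gamma(K)\gamma(L)$. Since $\gamma(K+L)\le1$, inequality (1) must then be an equality. This completes the proof of Theorem 1. ∎

## 5. Complement: coefficients and functions

The same argument proves Theorems 5.1 and 7.1 of [10], which contain Theorems 1.3 and 1.9 there. In particular, $K+L$ may be replaced in (1) by $aK+bL$, with $a,b$ as below.

**Theorem 6.** *Let $|a|,|b|,|a+b|\ge1$. Let $U,V,H,W$ be convex functions with values in $(-\infty,\infty]$ such that*
$$U(x)+V(y)\ge H(x,y)+W(ax+by)\qquad(x,y\in\mathbb R^n).$$
*Suppose that the measures $e^{-U}\gamma$ and $e^{-V}\gamma$ are non-zero and have barycenter $0$. Then*
$$\int e^{-U}d\gamma\int e^{-V}d\gamma\le\int e^{-H(z,z)}d\gamma(z)\int e^{-W}d\gamma.$$
*Suppose further that $|a+b|>1$ and equality holds. Then $W$ is constant, and there is a subspace $E$ such that, up to null sets, $U$ is invariant under translations by $E^\perp$, $V$ is invariant under translations by $E$, and $H(z,z)+W=U(z)+V(z)$.*

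*Proof.* As in Section 4, $U$ and $V$ are admissible. By the hypothesis, so are $H$ and $W$.

*The minimum principle.* Replace $x+y$ by $ax+by$ throughout Section 3, and $x_0+y_0$ by $ax_0+by_0$. In Lemma 3, the axes now give $A-I\ge a^2(M-I)$ and $B-I\ge b^2(M-I)$, so (5) still holds. In (6), the coefficient $3$ becomes $(a+b)^2-1\ge0$. So the first assertion of Lemma 3 and Proposition 4 remain valid. The second assertion of Lemma 3 remains valid if $|a+b|>1$.

*The inequality.* For admissible $F$ and large $j$, the function $F^{[j]}(x)=\inf_{x'}\{F(x')+j|x-x'|\}$ is convex and $j$-Lipschitz. It increases to $F$ off the boundary of $\{F<\infty\}$.

Let $\kappa=1+|a|+|b|$. The function $H^{[j]}(x,y)+W^{[j]}(ax+by)$ is $\kappa j$-Lipschitz in each variable and is at most $U(x)+V(y)$. It is therefore at most $U^{[\kappa j]}(x)+V^{[\kappa j]}(y)$. So Proposition 4 applies to
$$U^{[\kappa j]}+|\cdot|/j,\qquad V^{[\kappa j]}+|\cdot|/j,\qquad H^{[j]},\qquad W^{[j]}.$$
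An affine subspace through an interior point of a convex set meets the boundary in a relatively null set. Hence Lemma 2(a) applies to all four terms of the deficit and gives $\Delta\ge0$ near $(0,0,I)$. The inequality follows from (3).

*Equality.* If equality holds, then $\Delta(0,0,I)=0$, and $e^{-W}\gamma$ has barycenter $0$ by (3). If also $|a+b|>1$, Lemma 3 gives $P_W=I$ and $(I-P_U)(I-P_V)=0$.

We now extend Lemma 5 to $F\in\{U,V,W\}$. Changing $F$ on a null set, assume that it is convex and lower semicontinuous. Let $P_F\theta=\theta$ with $|\theta|=1$. The polynomial argument shows that
$$\int_{\theta^\perp}e^{-F(t\theta+z)}\,d\gamma'(z)$$
equals a positive constant for almost every $t$. If $\xi$ is a subgradient of $F$ at $0$, the integrand is at most $e^{-F(0)-t\,\xi\cdot\theta-\xi\cdot z}$. This forces $\xi\cdot\theta=0$, so the integrands have an integrable majorant independent of $t$.

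Consequently, for some large $r$ and almost every $t$, there is $z_t\in\theta^\perp$ with $|z_t|\le r$ and $F(t\theta+z_t)\le r$. Convexity and lower semicontinuity, applied to (10), give $F(p+\lambda\theta)\le F(p)$ for all $p$ and $\lambda$. So $F$ is invariant along $\theta$.

With $E$ the range of $I-P_U$, this gives the stated invariance of $U$ and $V$. It also shows that the convex function $W$ is constant almost everywhere, hence everywhere. Finally, $e^{-U(z)-V(z)}\le e^{-H(z,z)-W}$. By independence and the assumed equality, both sides have the same integral, so they agree almost everywhere. ∎
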